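\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{intuition}{Intuition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\renewcommand{\t}{\theta}

\title{Learning Coefficients and the Regret of Thompson Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thompson sampling has logarithmic regret in general structured bandits when its prior has finite support and charges the true parameter. Gopalan, Mannor, and Mansour (2014), who proved this, expected the same for continuous priors and left the problem open. We resolve it for compact subanalytic models with finitely many actions, without assuming identifiability or conjugacy. The answer depends on a \textit{gap}, which compares the local learning coefficient of the truth with those of the parameters that justify a suboptimal action. Regret is almost surely logarithmic when the gap is below one, as it is outside a set of parameters of positive codimension. Above one, regret can be linear under every prior with a continuous positive density, even with two Gaussian arms and polynomial means. The gap also gives sharp bounds on expected regret and on the tempering that makes it logarithmic. For analytic models with scalar observations, distinct mean rewards, and an interior true parameter, failure is impossible with four parameters and possible with five.
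\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation and Overview}

A learner who uses Thompson sampling draws a parameter from her posterior in each round and plays the action that would be best if the draw were true \citep{thompson}. The rule is attractive because it applies to any parametric model, including models in which one action reveals information about the others. We ask how it performs when the model is correctly specified and the true parameter is fixed.

\citet{gmm} prove a logarithmic regret bound for such models under the assumption that the prior has finite support and puts positive mass on the truth. In the remark following their Assumption 2, they express the belief that the analysis extends to continuous priors and leave this as an open problem. The difficulty is that, without an atom at the truth, the posterior probability of the optimal action need not stay away from zero. \citet{gm} allow continuous priors, but assume such a lower bound as a hypothesis.

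We show that the extension holds at all parameters outside a lower-dimensional set, that it is false in general, and that there is a sharp threshold for its failure. Suppose the learner has played a suboptimal action $t$ times. Her data pin down its distribution to precision $t^{-1/2}$. Near each parameter $\t$ that agrees with the truth about this action, the prior mass that fits to this precision is about $t^{-\lambda(\t)}$, where $\lambda(\t)$ is the \textit{local learning coefficient}. If a parameter that makes the action look optimal has a smaller coefficient than the truth, each further play makes exploration less likely. We call the difference between the two coefficients the \textit{gap}.

Our first main result, Theorem \ref{as}, shows that regret is almost surely logarithmic when the gap is below one, and bounds the constant. Our second, Theorem \ref{expected}, concerns expected regret, for which the gap $\Delta$ must be computed jointly over the suboptimal actions. Expected regret is at most $T^{\Delta+o(1)}$, and it is $O(\log T)$ if the likelihood is raised to a power $\beta<1-\Delta$. All gaps vanish outside a set of positive codimension (Proposition \ref{generic}).

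Our third main result, Theorem \ref{sharp}, shows that none of these thresholds or exponents can be improved. In particular, when the gap exceeds one, the learner may abandon the optimal action forever. Our fourth, Theorem \ref{two}, gives a criterion for each individual model with two actions that is necessary and sufficient apart from a boundary case.

The exceptional parameters deserve attention because they include null effects, ties, and networks with redundant units. We apply the results to neural networks, to models with few parameters, and to hierarchical models in which the scale of the treatment effects is unknown.

\subsection{Related Literature}

\paragraph{Regret at a fixed parameter.}
Logarithmic bounds for independent arms are due to \citet{ag}, \citet{kkm}, and \citet{korda}. The closest papers to ours are \citet{gmm} and \citet{gm}. The latter treats Markov decision processes and verifies its hypotheses for a continuous product prior in an example with two states and two actions. \citet{wang} obtains an almost sure logarithmic bound in structured bandits for a modified rule whose prior is placed on the actions. From \citet{ag,aglinear} we borrow two devices: separating well-sampled actions from the rest, and comparing the probability of a suboptimal play with that of an optimal one.

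\paragraph{Bayesian regret.}
When the truth is drawn from the prior, Thompson sampling has sublinear regret in great generality \citep{rvr}, and it identifies the optimal action almost surely \citep{ko}. These results leave an unspecified null set of parameters. We give a test that applies at each parameter and show that the null set can be nonempty.

\paragraph{Insufficient exploration and tempering.}
\citet{ht} show that some standard priors give polynomial expected regret for Gaussian arms with unknown variances. In the failures constructed by \citet{hb} and \citet{zhang}, the dimension or the model grows with the horizon. Our examples use one compact model for all horizons. Tempered posteriors are analyzed by \citet{jpbm}, and \citet{fg} relate the amount of exploration to the tail of regret. Our lower bounds use the change of measure of \citet{lr}.

\paragraph{Singular learning theory.}
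\citet{watanabe} uses resolution of singularities to compute marginal likelihoods in unidentified models, and \citet{lau} study the local coefficient. \citet{jin} proves that under i.i.d.\ sampling the posterior almost surely selects the best-fitting parameters with the smallest coefficient, and derives restrictions on the limit actions of an agent who maximizes discounted utility. Lemma \ref{local} is a subanalytic version of Proposition S.1 of that paper. Lemma \ref{laplace} adapts its almost sure estimates of the marginal likelihood to allow logarithmically many side observations. The main new step in our analysis, Lemma \ref{escape}, controls the posterior when the sample sizes of several actions are chosen adaptively and may have different orders of magnitude.

\section{Model}

\subsection{Thompson Sampling}

There is a finite set of actions $A$, a parameter space $\Theta\subseteq\R^d$, and a prior $\pi$ on $\Theta$. Under parameter $\t$, each play of action $a$ yields an independent observation in $\R^{k_a}$ with law
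\[
Q^a_\t(dy)=\exp\big(\langle\eta_a(\t),y\rangle-\psi_a(\eta_a(\t))\big)\,h_a(dy).
\]
Its mean reward is $r_a(\t)=\rho_a(\eta_a(\t))$ for a continuous function $\rho_a$. We maintain two assumptions.

\begin{assumption}\label{noise}
Each log-partition function $\psi_a$ is finite on $\R^{k_a}$, and its Hessian is positive definite and bounded.
\end{assumption}

\begin{assumption}\label{tame}
\leavevmode
\begin{enumerate}[(i)]
\item (Parameter space): $\Theta$ is compact, subanalytic, and equal to the closure of its interior.
\item (Parametrization): Each $\eta_a:\Theta\to\R^{k_a}$ is continuous and subanalytic.
\item (Prior): $\pi$ has a Lebesgue density that is bounded above and away from zero on $\Theta$.
\end{enumerate}
\end{assumption}

Assumption \ref{noise} covers Gaussian observations with known covariance. It also covers finitely many outcomes with positive probabilities, as in \citet{gmm}. A bounded set is subanalytic if it is a projection of a bounded set that is locally defined by finitely many analytic equations and inequalities. A continuous map on a compact set is subanalytic if its graph is. Thus Assumption \ref{tame} allows boxes and balls, and any $\eta_a$ built from real analytic functions, maxima, and minima by composition. Distinct parameters may induce the same distributions.

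Fix a \textit{tempering parameter} $\beta\in(0,1]$. After $t$ rounds, the posterior $\pi_t$ is proportional to $\pi$ times the $\beta$-th power of the likelihood. In round $t+1$, the learner draws a parameter from $\pi_t$ and plays an action that is optimal at the draw, breaking ties by a fixed measurable rule. The case $\beta=1$ is exact Thompson sampling. With Gaussian observations, $\beta<1$ amounts to inflating the noise variance by $1/\beta$.

The true parameter $\t^*\in\Theta$ is fixed. Probabilities are computed under $\t^*$, and the words optimal and suboptimal refer to $\t^*$, unless we say otherwise. Let $N_a(t)$ be the number of plays of $a$ in the first $t$ rounds. The \textbf{regret} is
\[
R_T:=\sum_{a\in A}N_a(T)\Big(\max_{b\in A}r_b(\t^*)-r_a(\t^*)\Big).
\]
We say that regret is \textbf{almost surely logarithmic} if $\limsup_T R_T/\log T\leq C$ almost surely for some constant $C$. It is \textbf{linear with positive probability} if $\P(\liminf_T R_T/T>0)>0$.

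\subsection{Kullback-Leibler Divergence}

Let $u_a(\t):=\eta_a(\t)-\eta_a(\t^*)$ and $K_a(\t):=D_{KL}(Q^a_{\t^*}\|Q^a_\t)$. By Assumption \ref{noise} and compactness,\footnote{We write $f\asymp g$ if $cg\leq f\leq Cg$. Throughout, $c$ and $C$ denote positive constants that may change between lines and may depend on the model, the prior, $\beta$, and $\t^*$.}
\begin{equation}\label{eq:kl}
K_a(\t)\asymp|u_a(\t)|^2\quad\text{on }\Theta.
\end{equation}
For $a\in A$ and $J\subseteq A$, define the compact sets
\[
F_a:=\{\t\in\Theta:u_a(\t)=0\},\qquad B_J:=\{\t\in\Theta:\text{some action in $J$ is optimal at }\t\},
\]
and write $B_a:=B_{\{a\}}$. The parameters in $F_a\cap B_a$ recommend $a$ and are consistent with everything that playing $a$ can reveal. We use the following example throughout.

\begin{example}[Five parameters]\label{five}
Let $\Theta=[-2,2]^5$ and $\t^*=0$. There are two actions, whose rewards are Gaussian with unit variance and means
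\[
r_1(\t)=1-2\t_1,\qquad r_2(\t)=|\t|^2(1-\t_1)^3.
\]
Action $1$ is optimal. The set $F_2$ consists of the truth and the slice $\{\t_1=1\}$. On the slice, $r_1=-1<0=r_2$, so $F_2\cap B_2=\{\t_1=1\}$.
\end{example}

\section{Learning Coefficients and Logarithmic Regret}

Section \ref{sec:gap} defines the gap. Sections \ref{sec:as} and \ref{sec:exp} use it to bound regret, and Section \ref{sec:gen} shows that it is generically zero.

\subsection{The Gap}\label{sec:gap}

For a Borel set $S\subseteq\Theta$ and a vector of sample sizes $n\in[0,\infty)^A$, let
\[
V_S(n):=\pi\big\{\t\in S:n_a|u_a(\t)|^2\leq1\text{ for all }a\in A\big\}.
\]
This is the prior mass of the parameters in $S$ that samples of these sizes cannot reliably distinguish from the truth. We write $|n|:=\max_an_a$, $e_a$ for the $a$-th unit vector, and $\Theta(\t,r)$ for the intersection of $\Theta$ with the open ball of radius $r$ around $\t$.

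\begin{defn}[Local learning coefficient]
The \textbf{local learning coefficient} of action $a$ at $\t\in F_a$ is the number $\lambda_a(\t)\geq0$ such that, for every small $r>0$,
\[
V_{\Theta(\t,r)}(se_a)=s^{-\lambda_a(\t)+o(1)}\quad\text{as }s\to\infty.
\]
\end{defn}

Lemma \ref{local} shows that $\lambda_a$ is well defined and takes finitely many values. Next, let $U:=\{\t\in\Theta:\max_a|u_a(\t)|\leq\e_0\}$. We choose $\e_0>0$ so small that Lemma \ref{doubling} applies and that only optimal actions maximize $r_a(\t)$ at any $\t\in U$.

\begin{defn}[Gap]
The \textbf{gap} of a nonempty set $J$ of suboptimal actions is
\[
\Delta_J:=\max\left\{0,\ \limsup\frac{\log\big(V_{B_J}(n)/V_U(n)\big)}{\log|n|}\right\},
\]
where the limit superior is over vectors $n$ that vanish outside $J$, as $\min_{a\in J}n_a\to\infty$. Let $\Delta$ be the largest $\Delta_J$. Let $\Delta_0\leq\Delta$ be the largest $\Delta_J$ among the sets $J$ whose members all have the same true mean reward. Both are zero if every action is optimal.
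\end{defn}

The gaps do not depend on the prior or on $\beta$. By Lemma \ref{doubling}, they are finite and do not depend on $\e_0$. If the suboptimal actions have distinct mean rewards, then $\Delta_0=\max_a\Delta_{\{a\}}$. Covering $F_a\cap B_a$ by finitely many small balls gives
\begin{equation}\label{eq:single}
\Delta_{\{a\}}\leq\Big(\lambda_a(\t^*)-\min_{\t\in F_a\cap B_a}\lambda_a(\t)\Big)_+,
\end{equation}
where a minimum over the empty set is $+\infty$.

\begin{example}[Computing the gap]\label{fivegap}
In Example \ref{five}, $|u_2|\asymp|\t|^2$ near the truth. The constraint $s|u_2|^2\leq1$ therefore leaves a ball of radius of order $s^{-1/4}$, and $\lambda_2(\t^*)=5/4$. Near the slice, $|u_2|\asymp|1-\t_1|^3$, so the constraint leaves a slab of width of order $s^{-1/6}$, and $\lambda_2=1/6$. Hence $\Delta_0=\Delta=13/12$.
\end{example}

\subsection{Almost Sure Regret}\label{sec:as}

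Our first main result replaces the atom at the truth by a bound on the gap.

\begin{theorem}[Almost sure regret]\label{as}
Suppose $\Delta_0<1$.
\begin{enumerate}[(i)]
\item Regret is almost surely logarithmic.
\item Suppose also that there is a unique optimal action $o$. Almost surely, for every $\e>0$ and all large $t$, if $a\neq o$ is played in round $t+1$, then some $\t\in F_o\cap B_a$ satisfies
\begin{equation}\label{eq:constraint}
\beta\sum_{b\neq o}N_b(t)K_b(\t)\leq\big(1+\lambda_o(\t^*)-\lambda_o(\t)+\e\big)\log t.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendices \ref{app:upper} and \ref{app:laplace}.
\end{proof}

On the compact set $F_o\cap B_a$, we have $r_a(\t)\geq r_o(\t^*)>r_a(\t^*)$, so $K_a$ is bounded away from zero there. Part (ii) thus gives, almost surely,
\begin{equation}\label{eq:constant}
\limsup_{T\to\infty}\frac{N_a(T)}{\log T}\leq\sup_{\t\in F_o\cap B_a}\frac{\big(1+\lambda_o(\t^*)-\lambda_o(\t)\big)_+}{\beta K_a(\t)},
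\end{equation}
with the right side read as zero if the set is empty. Since $\lambda_o$ takes finitely many values, part (ii) also shows that
\begin{equation}\label{eq:finite}
\text{$a$ is played only finitely often if }\lambda_o(\t)>\lambda_o(\t^*)+1\text{ for all }\t\in F_o\cap B_a.
\end{equation}

\begin{intuition}
While the learner keeps playing a suboptimal action, her probability of drawing a parameter near the truth is at least about $t^{-\Delta_0}$. The sum of these probabilities up to $T$ is of order $T^{1-\Delta_0}$. This far exceeds the $O(\log T)$ plays she needs to recognize a better action. Actions with different mean rewards are separated after $O(\log T)$ plays, so only tied actions can all be played polynomially often. This is why sets of tied actions enter $\Delta_0$.
\end{intuition}

\subsection{Expected Regret}\label{sec:exp}

Expected regret also depends on unlikely histories, in which several suboptimal actions may take turns as the favorite. It is therefore governed by $\Delta$.

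\begin{theorem}[Expected regret]\label{expected}
Suppose $\Delta<1$.
\begin{enumerate}[(i)]
\item If $\beta<1-\Delta$, then $\E R_T=O(\log T)$.
\item If $\beta\geq1-\Delta$, then $\E R_T\leq T^{1-(1-\Delta)/\beta+o(1)}$. In particular, exact Thompson sampling has $\E R_T\leq T^{\Delta+o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

\begin{intuition}
Unlucky observations multiply the odds against the truth by $M^\beta$, where $M$ is a likelihood ratio and hence a martingale with mean one. To suppress exploration until time $T$, we need $T^\Delta M^\beta\geq T$. The probability that $M$ ever becomes this large is at most $T^{-(1-\Delta)/\beta}$, and on that event regret is at most of order $T$.
\end{intuition}

\subsection{Generic Parameters}\label{sec:gen}

\begin{proposition}[Generic parameters]\label{generic}
There is a closed subanalytic set $\Sigma\subseteq\Theta$ of dimension less than $d$, independent of the prior and of $\beta$, such that the following hold whenever $\t^*\notin\Sigma$.
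\begin{enumerate}[(a)]
\item $\Delta=0$, and $\t^*$ minimizes $\lambda_a$ over $F_a$ for every $a\in A$.
\item Regret is almost surely logarithmic. Expected regret is $O(\log T)$ if $\beta<1$ and at most $(\log T)^{O(1)}$ if $\beta=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:generic}.
\end{proof}

At these parameters and with $\beta=1$, the right side of \eqref{eq:constraint} is at most $(1+\e)\log t$. This is the elimination condition on which the bound of \citet{gmm} rests.

\section{Linear and Polynomial Regret}

\subsection{Sharpness}

Our third main result shows that whenever one action has a smaller coefficient at some alternative than at the truth, a second action can turn the whole difference into regret.

\begin{theorem}[Sharpness]\label{sharp}
Consider a model with a single action $a$, and suppose that
\[
\delta:=\lambda_a(\t^*)-\min_{\t\in F_a}\lambda_a(\t)>0.
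\]
For every $\gamma\in(0,1)$, one can add an action with Gaussian rewards so that Assumptions \ref{noise} and \ref{tame} hold, $\Delta_0=\Delta=\delta$, and the following hold for every $\beta$.
\begin{enumerate}[(i)]
\item If $\delta>1$, then with positive probability the optimal action is played only finitely often.
\item If $\delta\leq1$, then $\E R_T\geq T^{\alpha-o(1)}$, where $\alpha:=1-(1-\delta)/\big(\beta(1-\gamma)^2\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

Every positive rational $\delta$ occurs: take $\Theta=[-2,2]$, $\t^*=0$, and $\eta_a(\t)=|\t|^{1/(2\delta)}(1-|\t|)_+$. Since $\gamma$ is arbitrary, the threshold in Theorem \ref{as} and both the threshold and the exponent in Theorem \ref{expected} are best possible. Above the threshold, no fixed amount of tempering helps.

The proof applies Theorem \ref{as} at a false parameter. If exploration would be rare there, then the learner cannot reliably tell that parameter from the truth. For part (i), we use the following observation.

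\begin{lemma}[Change of measure]\label{change}
Let $J\subseteq A$ and $\t'\in\bigcap_{a\in J}F_a$. If the event that only actions in $J$ are played from some time on has positive probability under $\t'$, then it has positive probability under $\t^*$.
\end{lemma}
\begin{proof}
Let $H_T$ be the event that only actions in $J$ are played in rounds $t_0+1,\dots,T$, and choose $t_0$ with $\P_{\t'}(\bigcap_TH_T)>0$. On $H_T$, the likelihood ratio of $\t^*$ to $\t'$ equals its value $W>0$ after $t_0$ rounds. Hence $\P_{\t^*}(H_T)=\E_{\t'}[W\mathbf 1_{H_T}]$, which has a positive limit.
\end{proof}

\begin{example}[Linear regret]\label{fivelinear}
In Example \ref{five}, suppose for a moment that the truth is $\t'=(1,0,0,0,0)$. Then action $2$ is optimal. Since $r_1$ is affine, \eqref{eq:single} gives $\Delta_0\leq1/2$. The set $F_2\cap B_1$ is $\{0\}$, and
\[
\lambda_2(0)=\frac54>1+\frac16=1+\lambda_2(\t').
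\]
By \eqref{eq:finite}, action $1$ is almost surely played finitely often. By Lemma \ref{change}, this also happens with positive probability under $\t^*=0$, where action $1$ is optimal. Regret is therefore linear with positive probability, for every $\beta$ and every prior that satisfies Assumption \ref{tame}(iii).
\end{example}

\subsection{Two Actions}

A gap above one need not cause failure in a given model, because the rare plays of the optimal action may be informative enough to overcome it. With two actions, we can account for this exactly.

Let action $1$ be optimal and action $2$ suboptimal. Suppose the set of draws at which the learner plays action $1$ agrees, up to a null set, with a compact subanalytic set $O$ that is the closure of its interior. This holds if the mean rewards are subanalytic and ties are broken in a fixed order. Let $\lambda_2^O$ be the local learning coefficient computed with $O$ in place of $\Theta$. For $x\geq0$, define
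\[
\Gamma(x):=\min_{\t\in F_2\cap O}\big\{\lambda^O_2(\t)+\beta xK_1(\t)\big\}-\min_{\t\in F_2}\big\{\lambda_2(\t)+\beta xK_1(\t)\big\}.
\]

\begin{theorem}[Two actions]\label{two}
If $\sup_{x\geq0}\Gamma(x)<1$, regret is almost surely logarithmic. If $\sup_{x\geq0}\Gamma(x)>1$, regret is linear with positive probability.
\end{theorem}
\begin{proof}
See Appendix \ref{app:laplace}.
\end{proof}

When action $1$ has been played $x\log t$ times, its probability of being played next is $t^{-\Gamma(x)+o(1)}$. Any level $x$ with $\Gamma(x)>1$ is thus a barrier that the learner may never cross. The supremum does not depend on $\beta$ or on the prior.

\section{Applications}

We consider (1) neural networks, (2) analytic models with few parameters, and (3) hierarchical models.

\subsection{Neural Networks}

\begin{corollary}\label{scalar}
Suppose that observations are scalar, $\t^*$ is interior to $\Theta$, and the suboptimal actions have distinct mean rewards. Suppose also that, for each suboptimal $a$, the function $\eta_a$ is Lipschitz near $\t^*$ and has no local extremum at $\t^*$. Then $\Delta_0\leq1/2$, so regret is almost surely logarithmic.
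\end{corollary}
\begin{proof}
Every small ball around $\t^*$ contains points $\t_+$ and $\t_-$ with $u_a(\t_+)>0>u_a(\t_-)$. Then $u_a$ has a zero on every nearby translate of the segment joining them. By the Lipschitz property, each translate contains an interval of length at least $cs^{-1/2}$ on which $s|u_a|^2\leq1$. Fubini's theorem gives $\lambda_a(\t^*)\leq1/2$. Now apply \eqref{eq:single} and Theorem \ref{as}.
\end{proof}

For instance, let $\eta_a(\t)$ be the output of a feedforward network with weights $\t$ on the features of action $a$, with ReLU, logistic, or hyperbolic tangent activations. Rewards may be Gaussian with this mean or Bernoulli with this logit. If the output unit has a bias, then $\eta_a$ has no interior local extremum. Exact Thompson sampling then has almost surely logarithmic regret at every interior weight vector with distinct suboptimal rewards, for any depth and width and any number of redundant units.

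\subsection{Few Parameters}

\begin{corollary}\label{lowdim}
Suppose that $\t^*$ is interior to $\Theta$ and each $\eta_a$ is real analytic on a connected neighborhood of $\Theta$. Regret is almost surely logarithmic if either
\begin{enumerate}[(a)]
\item $d\leq4$, observations are scalar, and the suboptimal actions have distinct mean rewards; or
\item $d\leq2$.
\end{enumerate}
Neither bound on $d$ can be increased.
\end{corollary}
\begin{proof}
If $\eta_a$ is nonconstant, then $F_a$ is Lebesgue-null, so $\lambda_a>0$ on $F_a$ by Lemma \ref{local}. Hence there is $\zeta\in(0,1)$ such that $V_\Theta(se_a)\leq Cs^{-\zeta}$ for every such $a$.

In (a), a constant $\eta_a$ has gap zero. If a nonconstant $\eta_a$ has a local extremum at $\t^*$, then $|u_a(\t)|\leq C|\t-\t^*|^2$, so $\lambda_a(\t^*)\leq d/4\leq1$. Otherwise, $\lambda_a(\t^*)\leq1/2$ as in Corollary \ref{scalar}. Thus $\Delta_0\leq1-\zeta$.

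In (b), let $s$ be the largest $n_a$ among the actions with nonconstant $\eta_a$, or $1$ if that is larger. Then $V_U(n)\geq cs^{-d/2}$ and $V_\Theta(n)\leq Cs^{-\zeta}$, so $\Delta\leq1-\zeta$. In both cases, Theorem \ref{as} applies.

Example \ref{fivelinear} shows that (a) fails for $d=5$. For $d=3$, take $\Theta=[-2,2]^3$ and $\t^*=0$, and keep action $1$ from that example. Let action $2$ yield an observation with law $N((1-\t_1)^2\t,I_3)$ and pay its first coordinate. Then $\lambda_2(0)=3/2$, and $\lambda_2=1/4$ on $\{\t_1=1\}$. The argument of Example \ref{fivelinear} gives linear regret with positive probability.
\end{proof}

\subsection{Hierarchical Models}

A common way to pool information across treatments is to write each effect as an unknown common scale times an individual term. Let $\t=(\tau,z_0,\dots,z_k)\in[0,1]\times[-1,1]^{k+1}$. Rewards are Gaussian with unit variance and means
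\[
r_0(\t)=\tau z_0-\kappa,\qquad r_j(\t)=\tau z_j\quad(j=1,\dots,k),
\]
where $\kappa\in(0,1)$ is a known cost of treatment $0$. Suppose that treatments $1,\dots,k$ have no effect and treatment $0$ is worth its cost, so that $z_1^*=\dots=z_k^*=0$ and $\tau^*z_0^*>\kappa$.

\begin{proposition}\label{hier}
If $k\leq2$, regret is almost surely logarithmic. If $k\geq4$, then with positive probability treatment $0$ is played only finitely often.
\end{proposition}
\begin{proof}
See Appendix \ref{app:hier}.
\end{proof}

The ineffective treatments are explained either by the $k$ conditions $z_j=0$ or by the single condition $\tau=0$. With four or more of them, the learner can become convinced that all effects are small so quickly that she stops trying the one treatment that works.

\section{Concluding Remarks}

With a continuous prior, observations that fit two parameters equally well can still shift the odds between their neighborhoods at a polynomial rate. We have shown that this rate governs the regret of Thompson sampling, and that the finite-prior theory carries over when it is small enough.

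Three questions remain. First, we do not decide the boundary case of a gap equal to one, such as $k=3$ in Proposition \ref{hier}. Second, with more than two actions, the condition $\Delta_0<1$ is sharp as a threshold, but we have no exact criterion for each individual model. Third, for $\beta=1$ at generic parameters, our bound is logarithmic almost surely but only polylogarithmic in expectation.

\appendix
\section{Proofs}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theHlemma}{A.\arabic{lemma}}

\subsection{Resolution of Singularities}\label{app:resolution}

We use two theorems of \citet{hironaka}.
\begin{itemize}
\item \textit{Uniformization} \citep[Theorem 0.1]{bm}. A compact subanalytic set of dimension $d$ is the image of a compact real analytic manifold of dimension $d$ under a real analytic map.
\item \textit{Resolution} \citep[Theorems 2.3 and 2.8]{watanabe}. Given finitely many nonzero real analytic functions near a point of $\R^d$, there is a proper analytic map from a manifold onto a neighborhood of the point, invertible off a null set, with the following property. In suitable local coordinates, its Jacobian and the pullback of each function are monomials times nonvanishing functions.
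\end{itemize}

Apply uniformization to the graph of $(\eta_a,|u_a|)_{a\in A}$. This gives a compact analytic $d$-manifold $\mathcal M$ and an analytic surjection $g:\mathcal M\to\Theta$ such that every $\eta_a\circ g$ and $|u_a|\circ g$ is analytic. Discard the components on which the Jacobian of $g$ vanishes identically. The remaining image is compact and has full measure, so it is still $\Theta$.

Now resolve this Jacobian and the functions $|u_a|\circ g$ near each point of $\mathcal M$. By compactness, we obtain finitely many analytic charts $g_i:[-1,1]^d\to\Theta$ that cover $\Theta$, and multi-indices $h_i$ and $m_{ia}$, such that for each $i$ and $a$,
\begin{equation}\label{eq:monomial}
u_a\circ g_i\equiv0\qquad\text{or}\qquad|u_a(g_i(x))|\asymp|x^{m_{ia}}|,
\end{equation}
and, uniformly over Borel sets $S\subseteq\Theta$,
\begin{equation}\label{eq:charts}
\pi(S)\asymp\sum_i\int_{[-1,1]^d}\mathbf 1_S(g_i(x))\,|x^{h_i}|\,dx.
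\end{equation}
The last relation follows from the area formula and Assumption \ref{tame}(iii), because the finite fibers of an analytic map on a compact cube have uniformly bounded cardinality.

\begin{lemma}[Local coefficients]\label{local}
The coefficient $\lambda_a$ is well defined and takes finitely many values on $F_a$. Each $\t\in F_a$ has a neighborhood in $F_a$ on which $\lambda_a\geq\lambda_a(\t)$. If $F_a$ is Lebesgue-null, then $\lambda_a>0$.
\end{lemma}
\begin{proof}
Let $g_i(x)=\t\in F_a$. If $u_a\circ g_i\equiv0$, set $\lambda(i,x):=0$. Otherwise, let $\lambda(i,x)$ be the minimum of $(h_{i,j}+1)/(2m_{ia,j})$ over the $j$ with $x_j=0$ and $m_{ia,j}>0$. On a small neighborhood of $x$, the integral of the weight in \eqref{eq:charts} over $\{s|u_a\circ g_i|^2\leq1\}$ is $s^{-\lambda(i,x)+o(1)}$. For the lower bound, restrict only the minimizing coordinate. For the upper bound, use Markov's inequality and the integrability of $|u_a\circ g_i|^{-2q}$ against the weight for $0<q<\lambda(i,x)$.

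Let $\lambda_a(\t)$ be the least $\lambda(i,x)$ over the preimages of $\t$. For small $r$, the preimage of $\Theta(\t,r)$ is covered by finitely many of these neighborhoods, and it contains a neighborhood of each preimage of $\t$. This gives the required asymptotics, with finitely many possible exponents. The second claim follows from monotonicity of $V_S$ in $S$. If $F_a$ is null, \eqref{eq:charts} rules out $u_a\circ g_i\equiv0$, which gives the last claim.
\end{proof}

The next lemma is uniform in the relative sample sizes of the actions. Let $U_\e:=\{\t:\max_a|u_a(\t)|\leq\e\}$, and let $n+1$ denote the vector $(n_a+1)_{a\in A}$.

\begin{lemma}[Doubling]\label{doubling}
For all sufficiently small $\e,\e'>0$, there are $c,C>0$ such that
\[
V_{U_\e}\big(s(n+1)\big)\geq cs^{-C}V_{U_{\e'}}(n)\quad\text{for all }n\in[0,\infty)^A\text{ and }s\geq1.
\]
\end{lemma}
\begin{proof}
If $m_{ia}=0$ in \eqref{eq:monomial}, then $|u_a|$ is bounded away from zero on chart $i$. For small $\e'$, such charts do not meet $U_{\e'}$. On every other chart,
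\[
|u_a(g_i(\sigma x))|\leq C\sigma|u_a(g_i(x))|\quad\text{for all }a\in A\text{ and }\sigma\in(0,1].
\]
Take $\sigma=c's^{-1/2}$ with $c'$ small. If $g_i(x)$ lies in the set measured by $V_{U_{\e'}}(n)$, then $g_i(\sigma x)$ lies in the set measured by $V_{U_\e}(s(n+1))$. The map $x\mapsto\sigma x$ multiplies the weighted volume by $\sigma^{d+|h_i|}$, where $|h_i|:=\sum_jh_{i,j}$. Summing over the charts in \eqref{eq:charts} proves the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{as}(i) and \ref{expected}}\label{app:upper}

Draw in advance an i.i.d.\ sequence of observations for each action, and let the $n$-th play of $a$ reveal the $n$-th term of its sequence. Let $\xi_{a,n}$ be the centered sum of the first $n$ terms. The likelihood ratio of $\t$ to $\t^*$ after $t$ rounds is
\begin{equation}\label{eq:lr}
\Lambda_t(\t)=\exp\sum_{a\in A}\Big(\langle u_a(\t),\xi_{a,N_a(t)}\rangle-N_a(t)K_a(\t)\Big).
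\end{equation}
For each $\t$, it is a martingale with mean one with respect to the observed history. Write $Z_t(S):=\int_S\Lambda_t^\beta\,d\pi$, so that $\pi_t(S)=Z_t(S)/Z_t(\Theta)$.

We also use the following bound. Let $X_T$ count the successes in $T$ rounds, and let $p_t$ be the conditional probability of a success in round $t+1$. Since $1-(1-e^{-1})p\leq e^{-p/2}$, the process $\exp(\frac12\sum_{t<T}p_t-X_T)$ is a supermartingale. Hence
\begin{equation}\label{eq:count}
\P\Big(X_T\leq\frac12\sum_{t<T}p_t-y\Big)\leq e^{-y}.
\end{equation}
In particular, by the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:countas}
X_T\geq\frac12\sum_{t<T}p_t-2\log T\quad\text{for all large }T.
\end{equation}

\begin{lemma}[Localization]\label{localize}
There is a constant $D$ with the following property. For every $T\geq3$ and $\ell:=\log T$, there is an event $G_T$ of probability at least $1-T^{-2/\beta}$ on which, for all $t\leq T$,
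\begin{enumerate}[(a)]
\item $Z_t(U)\geq cV_U(\ell N(t))$;
\item $Z_t\{\t:N_a(t)|u_a(\t)|^2>D\ell\text{ for some }a\}\leq T^{-3}Z_t(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The observations are sub-Gaussian by Assumption \ref{noise}. For a large constant $D_1$, the event
\[
G_T:=\big\{|\xi_{a,n}|^2\leq D_1n\ell\text{ for all }a\in A\text{ and }n\leq T\big\}
\]
therefore has the required probability. Work on $G_T$. If $\ell N_a(t)|u_a(\t)|^2\leq1$ for all $a$, then every term in \eqref{eq:lr} is bounded by a constant. This gives (a).

By (a) and Lemma \ref{doubling} with $n=0$ and $s=\ell T$, we have $Z_t(U)\geq T^{-C}$. By \eqref{eq:kl} and the AM-GM inequality,
\[
\log\Lambda_t(\t)\leq C\ell-c\sum_aN_a(t)|u_a(\t)|^2.
\]
Taking $D$ large gives (b).
\end{proof}

\begin{lemma}[Elimination]\label{eliminate}
There is a constant $L_0$ with the following property. Let $E_t$ be the event that the action $a$ played in round $t+1$ has $N_a(t)\geq L_0\log t$, while some $b$ with $r_b(\t^*)>r_a(\t^*)$ also has $N_b(t)\geq L_0\log t$. Then $\P(E_t)\leq2t^{-2}$ for $t\geq3$.
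\end{lemma}
\begin{proof}
By continuity of the functions $\rho_a$, there is $\e_1>0$ such that $r_b(\t^*)>r_a(\t^*)$ and $|u_a(\t)|,|u_b(\t)|\leq\e_1$ imply $r_b(\t)>r_a(\t)$. Let $L_0:=D/\e_1^2$. On $E_t$, the draw must lie in the set in Lemma \ref{localize}(b) with $T=t$. Hence $\P(E_t)\leq t^{-2/\beta}+t^{-3}$.
\end{proof}

\begin{lemma}[Escape]\label{escape}
Let $I$ be a set of suboptimal actions and let $\delta\in[0,1)$. Suppose that, for every nonempty $J\subseteq I$,
\begin{equation}\label{eq:hyp}
V_{B_J}(n)\leq C|n|^\delta V_U(n)
\end{equation}
whenever $n$ vanishes outside $J$ and $\min_{a\in J}n_a$ is large. Then, for every $L>0$ and all large $T$,
\[
\P\big(N_a(T)\leq L\log T\text{ for all }a\notin I\big)\leq(\log T)^{O(1)}\,T^{-(1-\delta)/\beta}.
\]
\end{lemma}
\begin{proof}
Let $\ell:=\log T$ and call the event $H$. For $t<T$, let $J(t):=\{a\in I:N_a(t)\geq\ell^2\}$. Call round $t+1$ a success if the action played is outside $J(t)$. On $H$, there are at most $2|A|\ell^2$ successes for large $T$. We show that, outside an event of small probability, their conditional probabilities sum to much more than this.

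\textit{Step 1: a small family of martingales.} Let $\mathcal N$ be the set of nonzero vectors $n$ supported in $I$ whose nonzero entries are powers of two in $[\ell^2/2,T]$. It has at most $\ell^{O(1)}$ elements. For $n\in\mathcal N$ with support $J$, define
\[
S(n):=\{\t\in B_J:n_a|u_a(\t)|^2\leq D\ell\text{ for all }a\},\qquad M^n_t:=\frac1{\pi(S(n))}\int_{S(n)}\Lambda_t\,d\pi,
\]
with $M^n_t:=1$ if $\pi(S(n))=0$. The set $S(n)$ is deterministic, so $M^n$ is a nonnegative martingale with mean one. By the maximal inequality, for every $x>0$ the event
\[
G':=\{M^n_t\leq x\text{ for all }t\text{ and all }n\in\mathcal N\}
\]
fails with probability at most $|\mathcal N|/x$.

\textit{Step 2: the posterior odds.} Work on $H\cap G_T\cap G'$, and fix $t<T$ with $J:=J(t)\neq\emptyset$. For $a\in J$, let $n_a$ be the largest power of two not exceeding $N_a(t)$, and set $n_a:=0$ otherwise. Let $n':=n/(D\ell)$. Its entries on $J$ lie in $[\ell/(2D),T]$, so \eqref{eq:hyp} applies for large $T$ and gives
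\[
\pi(S(n))=V_{B_J}(n')\leq CT^\delta V_U(n').
\]
Every action outside $J$ has $N_a(t)\leq\ell^2$. Hence $\ell N(t)\leq\ell^3(n'+1)$ coordinatewise for large $T$. By Lemmas \ref{doubling} and \ref{localize}(a),
\[
V_U(n')\leq\ell^{C}V_U(\ell N(t))\leq C\ell^{C}Z_t(U).
\]
Jensen's inequality gives $Z_t(S(n))\leq\pi(S(n))(M^n_t)^\beta$, and Lemma \ref{localize}(b) applies to $B_J\setminus S(n)$. Thus, for a constant $C_1$,
\[
Z_t(B_J)\leq\big(\ell^{C_1}T^\delta x^\beta+T^{-3}\big)Z_t(U).
\]
Choose $x$ so that $\ell^{C_1}T^\delta x^\beta=T/\ell^4$.

\textit{Step 3: counting successes.} The sets $U$ and $B_J$ are disjoint, and every draw outside $B_J$ produces a success. So, for large $T$,
\[
p_t\geq1-\frac{Z_t(B_J)}{Z_t(\Theta)}\geq\frac{Z_t(U)}{Z_t(U)+Z_t(B_J)}\geq\frac{\ell^4}{2T}.
\]
If $J(t)=\emptyset$, then $p_t=1$. Hence $\sum_{t<T}p_t\geq\ell^4/2$ on $H\cap G_T\cap G'$, and \eqref{eq:count} yields
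\[
\P(H)\leq T^{-2/\beta}+\frac{|\mathcal N|}{x}+\exp\Big(2|A|\ell^2-\frac{\ell^4}{4}\Big).
\]
Since $x=(T^{1-\delta}\ell^{-C_1-4})^{1/\beta}$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}(i)]
Partition $A$ into classes $I_1,\dots,I_m$ of actions with equal true mean reward, in increasing order of reward. We prove the following statement by induction on $j$:
\begin{equation}\label{eq:induction}
\text{almost surely, for all large $t$, some }b\in I_j\cup\dots\cup I_m\text{ has }N_b(t)\geq L_0\log t.
\end{equation}
It holds for $j=1$ because the counts sum to $t$. Suppose it holds for $j$. By Lemma \ref{eliminate}, only finitely many $E_t$ occur, so almost surely
\begin{equation}\label{eq:lowerclasses}
N_a(t)\leq L_0\log t+O(1)\quad\text{for all }a\in I_1\cup\dots\cup I_{j-1}.
\end{equation}

Let $j<m$. Condition \eqref{eq:hyp} holds for $I=I_j$ and any $\delta\in(\Delta_0,1)$. Apply Lemma \ref{escape} with $L=3L_0$ at the times $T=2^i$, along which its bound is summable. Almost surely, for all large $i$, some $b\notin I_j$ has $N_b(2^i)>3L_0\log2^i$. By \eqref{eq:lowerclasses}, this action belongs to a class above $I_j$. It satisfies $N_b(t)\geq L_0\log t$ for $2^i\leq t\leq2^{i+1}$, which proves \eqref{eq:induction} for $j+1$. The theorem now follows from \eqref{eq:lowerclasses} with $j=m$.
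\end{proof}

\begin{proof}[Proof of Theorem \ref{expected}]
Let $q_t$ be the probability that every optimal action has been played fewer than $L_0\log t$ times after $t$ rounds. If a suboptimal $a$ with $N_a(t)\geq L_0\log t$ is played in round $t+1$, then either this event or $E_t$ occurs. By Lemma \ref{eliminate},
\begin{equation}\label{eq:sum}
\E R_T\leq C\log T+C\sum_{3\leq t<T}q_t.
\end{equation}
Apply Lemma \ref{escape} to the set of all suboptimal actions, with $\delta>\Delta$ arbitrarily close to $\Delta$. It gives $q_t\leq t^{-(1-\Delta)/\beta+o(1)}$, and both parts follow by summing.
\end{proof}

\subsection{Proofs of Theorems \ref{as}(ii) and \ref{two}}\label{app:laplace}

For a vector of counts $n$, let $Z_{[n]}(S)$ be defined like $Z_t(S)$, using the first $n_a$ observations of each action $a$. Thus $Z_t=Z_{[N(t)]}$.

\begin{lemma}[Laplace estimates]\label{laplace}
Fix any action $o$, a constant $L$, and a compact set $S\subseteq\Theta$. Almost surely, the following hold as $t\to\infty$, uniformly over counts $n$ that sum to $t$ and satisfy $x_b:=n_b/\log t\leq L$ for all $b\neq o$.
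\begin{enumerate}[(a)]
\item $Z_{[n]}(S)\leq t^{-\Phi+o(1)}$, where
\[
\Phi:=\min_{\t\in F_o\cap S}\Big\{\lambda_o(\t)+\beta\sum_{b\neq o}x_bK_b(\t)\Big\}.
\]
If $F_o\cap S$ is empty, $Z_{[n]}(S)$ decays faster than every power of $t$.
\item Suppose $S$ is subanalytic, is the closure of its interior, and meets $F_o$. If $\lambda_o$ is computed with $S$ in place of $\Theta$, then $Z_{[n]}(S)=t^{-\Phi+o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the strong law, $\max_{k\leq L\log t}|\xi_{b,k}|=o(\log t)$. By the law of the iterated logarithm, $|\xi_{o,n_o}|^2/n_o=o(\log t)$. Since $t/2\leq n_o\leq t$ for large $t$, \eqref{eq:kl} and the AM-GM inequality show that the tempered likelihood ratio lies between
\[
t^{-\beta\sum_{b\neq o}x_bK_b(\t)-o(1)}e^{-Ct|u_o(\t)|^2}\quad\text{and}\quad t^{-\beta\sum_{b\neq o}x_bK_b(\t)+o(1)}e^{-ct|u_o(\t)|^2},
\]
uniformly in $\t$ and $n$.

Fix $\e>0$. Cover $F_o\cap S$ by finitely many balls with centers $\t_i\in F_o\cap S$. Take them so small that each $K_b$ varies by at most $\e$ on each ball, that $\lambda_o\geq\lambda_o(\t_i)$ there, and that the volume asymptotics defining $\lambda_o(\t_i)$ hold. The set $\{t|u_o|^2>(\log t)^2\}$ contributes less than any power of $t$, and for large $t$ it contains the part of $S$ outside the balls. Its complement meets the $i$-th ball in a set of prior mass at most $t^{-\lambda_o(\t_i)+o(1)}$. Summing over $i$ and letting $\e\downarrow0$ gives (a).

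For (b), apply Lemma \ref{local} to $S$ and repeat this argument within $S$ for the upper bound. For the lower bound, integrate over the intersection of $S\cap\{t|u_o|^2\leq1\}$ with a ball that contains a minimizer in the definition of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}(ii)]
By part (i), Lemma \ref{laplace} applies to $n=N(t)$ for all large $t$. Part (b) of that lemma gives $Z_t(\Theta)\geq t^{-\lambda_o(\t^*)-o(1)}$. If \eqref{eq:constraint} fails for every $\t\in F_o\cap B_a$ and $t$ is large, part (a) then gives $\pi_t(B_a)\leq t^{-1-\e/2}$. The event that this last inequality holds and $a$ is played in round $t+1$ has probability at most $t^{-1-\e/2}$. It therefore occurs finitely often, simultaneously for all rational $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Apply Lemma \ref{laplace}(b) with $o=2$ to $S=O$ and $S=\Theta$. For each $L$, almost surely, the posterior probability of playing action $1$ at counts $(k,t-k)$ is
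\begin{equation}\label{eq:twoprob}
t^{-\Gamma(k/\log t)+o(1)},\quad\text{uniformly over }k\leq L\log t.
\end{equation}

Suppose $\bar\Gamma:=\sup\Gamma<1$. If $N_1(T)<L_0\log T$ for a large $T$, then \eqref{eq:twoprob} with $L=2L_0$ applies at every $t\in[T/2,T)$. By \eqref{eq:countas}, $N_1(T)\geq T^{1-\bar\Gamma-o(1)}$, a contradiction. So $N_1(T)\geq L_0\log T$ for all large $T$, and Lemma \ref{eliminate} gives $N_2(T)\leq L_0\log T+O(1)$.

Suppose $\bar\Gamma>1$. Since $\Gamma$ is continuous, there are $x>0$ and $\e>0$ with $\Gamma(x)>1+\e$. Let $k(t):=\lfloor x\log t\rfloor$. By \eqref{eq:twoprob}, we can choose $t_0$ with $\sum_{t\geq t_0}t^{-1-\e}<1/2$ such that the following event has positive probability: for all $t\geq t_0$, the probability of playing action $1$ at counts $(k(t),t-k(t))$ is at most $t^{-1-\e}$. This event depends only on the sequences of observations, and we condition on such sequences.

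Because $\Gamma\not\equiv0$, we have $\pi(\Theta\setminus O)>0$. Hence, with positive conditional probability, the first $t_0$ plays are all of action $2$. Given this, with probability at least $1/2$, action $1$ is never played after a time $t\geq t_0$ at which $N_1(t)=k(t)$. Since $k$ is nondecreasing, $N_1(t)\leq k(t)$ for all $t$ on this event, and regret is linear.
\end{proof}

\subsection{Proof of Proposition \ref{generic}}\label{app:generic}

List the scalar coordinates of all the maps $\eta_a$ as $f_1,\dots,f_q$. For each nonempty $I\subseteq\{1,\dots,q\}$, let $f_I:=(f_i)_{i\in I}$. Let $D_I\subseteq\R^I$ be the set of critical values of $f_I\circ g$, with $g:\mathcal M\to\Theta$ as in Appendix \ref{app:resolution}. This set is compact and subanalytic, and it is null by Sard's theorem. Over its complement, $f_I\circ g$ is a proper submersion. Since $\pi(S)\leq C\operatorname{vol}(g^{-1}(S))$, the law of $f_I$ under $\pi$ has a locally bounded density outside $D_I$.

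Let $\Sigma$ be the closure of the union of the following sets: the boundary of $\Theta$; the points at which some $f_i$ is not $C^1$; the points near which the rank of some $f_I$ is not constant; and the points at which some $f_I$ is a submersion and takes a value in $D_I$. These finitely many sets are subanalytic and null. Hence $\Sigma$ has dimension less than $d$.

Fix $\t^*\notin\Sigma$, a nonempty $J\subseteq A$, and $r>0$. Let $n$ vanish outside $J$, with $\min_{a\in J}n_a$ large. Give each coordinate $f_i$ of $\eta_a$, $a\in J$, the weight $w_i:=n_a$. Go through these coordinates in decreasing order of weight, and put $i$ in $I$ if $df_i(\t^*)$ is not in the span of the preceding differentials.

By the constant rank theorem, each omitted coordinate is, near $\t^*$, a $C^1$ function of the members of $I$ that precede it, and these have at least its weight. Complete $f_I$ to a system of local coordinates. On a small neighborhood of $\t^*$, the inequalities $|f_i-f_i(\t^*)|\leq cw_i^{-1/2}$ for $i\in I$ then imply $n_a|u_a|^2\leq1$ for all $a$. On the other hand, if $I$ is nonempty, then $f_I(\t^*)\notin D_I$. These two facts give
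\[
V_{\Theta(\t^*,r)}(n)\geq c_r\prod_{i\in I}w_i^{-1/2},\qquad V_\Theta(n)\leq C\prod_{i\in I}w_i^{-1/2},
\]
where an empty product is one. There are finitely many orderings, so the constants are uniform in $n$.

Thus $V_\Theta(n)\leq C_rV_{\Theta(\t^*,r)}(n)$. This proves (a) and shows that \eqref{eq:hyp} holds with $\delta=0$. The first two claims of (b) follow from Theorems \ref{as} and \ref{expected}. For $\beta=1$, Lemma \ref{escape} gives $q_t\leq(\log t)^{O(1)}/t$, and \eqref{eq:sum} gives the last claim. \qed

\subsection{Proof of Theorem \ref{sharp}}\label{app:sharp}

Call the given action $2$, and let $\t'$ minimize $\lambda_2$ over $F_2$. By Lemma \ref{local}, there is $r>0$ such that $\lambda_2\geq\lambda_2(\t^*)$ at all points of $F_2$ within distance $r$ of $\t^*$. In particular, $|\t'-\t^*|>r$. Add an action $1$ whose reward is Gaussian with unit variance and mean
\[
r_1(\t):=r_2(\t^*)+\gamma-\min\{1,|\t-\t^*|/r\}.
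\]
This function is continuous and semialgebraic. Action $1$ is uniquely optimal at $\t^*$, and action $2$ is uniquely optimal near $\t'$. The set $U$ is a small neighborhood of $\t^*$, and $B_2$ contains a neighborhood of $\t'$. Hence $\Delta_0=\Delta=\delta$.

Now let $\t'$ be the true parameter. The set $F_2$ and the function $\lambda_2$ are unchanged. Since $r_1$ is constant near $\t'$, the gap at $\t'$ is zero, and Theorem \ref{as} applies with $o=2$. Every $\t\in F_2\cap B_1$ satisfies $|\t-\t^*|\leq\gamma r$, and therefore
\[
\lambda_2(\t)\geq\lambda_2(\t')+\delta,\qquad D_{KL}(Q^1_{\t'}\|Q^1_\t)\geq\frac{(1-\gamma)^2}{2}.
\]
If $\delta>1$, then \eqref{eq:finite} and Lemma \ref{change} give (i).

If $\delta\leq1$, then \eqref{eq:constant} gives $\limsup_TN_1(T)/\log T\leq2(1-\alpha)$ almost surely under $\t'$. The mean of action $1$ is larger by one under $\t^*$ than under $\t'$, and action $2$ has the same law under both. The likelihood ratio $W_T$ of $\t^*$ to $\t'$ thus satisfies
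\[
\log W_T=\xi'_{N_1(T)}-\frac{N_1(T)}{2},
\]
where $\xi'_k$ is the sum of the first $k$ rewards of action $1$, centered under $\t'$. By the strong law, for every $\e>0$, the event $H:=\{N_1(T)\leq T/2,\ W_T\geq T^{\alpha-1-\e}\}$ has probability tending to one under $\t'$. So $\P_{\t^*}(H)=\E_{\t'}[W_T\mathbf 1_H]\geq T^{\alpha-1-\e}/2$ for large $T$. Under $\t^*$, regret on $H$ is at least $\gamma T/2$, which gives (ii). \qed

\subsection{Proof of Proposition \ref{hier}}\label{app:hier}

Let $n$ be supported on a nonempty $J\subseteq\{1,\dots,k\}$, with large entries on $J$. Restricting each $z_j$, $j\in J$, to an interval of length of order $|n|^{-1/2}$ gives $V_U(n)\geq c|n|^{-k/2}$. The constraint with the largest $n_j$ gives $V_\Theta(n)\leq C|n|^{-1/2}\log|n|$. Hence $\Delta\leq(k-1)/2$, and Theorem \ref{as} applies when $k\leq2$.

Let $k\geq4$, and suppose that the truth is a parameter $\t'$ with $\tau=0$. Define $\Lambda_t$ and $Z_t$ relative to $\t'$, and write $q_t(\t):=\sum_{j=0}^kN_j(t)\tau^2z_j^2$. By the law of the iterated logarithm and the AM-GM inequality, almost surely and uniformly in $\t$,
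\[
t^{-o(1)}e^{-q_t(\t)}\leq\Lambda_t(\t)\leq t^{o(1)}e^{-q_t(\t)/4}.
\]
Some count is at least $t/(k+1)$, so $Z_t(\Theta)\leq t^{-1/2+o(1)}$. On $\{\tau\leq t^{-1/2}\}$, we have $q_t\leq1$. For each $j\geq1$ and large $t$, the part of this set on which $j$ is uniquely optimal has prior mass at least $ct^{-1/2}$. Hence $Z_t(\Theta)=t^{-1/2+o(1)}$, and each $j\geq1$ is played with conditional probability at least $t^{-o(1)}$. By \eqref{eq:countas}, $N_j(t)\geq t^{1-o(1)}$ for all $j\geq1$.

Treatment $0$ can be optimal only where $\tau\geq\kappa/2$. Integrating over $z_1,\dots,z_k$ on this set gives $Z_t(B_0)\leq t^{-k/2+o(1)}$. Therefore
\[
\pi_t(B_0)\leq t^{-(k-1)/2+o(1)}\leq t^{-5/4}
\]
for all large $t$, and under $\t'$ treatment $0$ is almost surely played finitely often. Lemma \ref{change} with $J=\{1,\dots,k\}$ completes the proof. \qed

\end{document}
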